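# A short proof of Symington's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Schmitz's theorem that the moment polygons of any two toric actions on a closed symplectic four-manifold are connected by a nodal tangle. The proof is an induction on the number of edges. We shrink both polygons until an edge collapses, and the Riemann–Roch theorem shows that they collapse in the same way. No classification of tropical caustics or of symplectic forms is needed.

# 1 Introduction

An almost toric fibration presents a symplectic four-manifold by an integral affine surface with nodes. Symington [Sym03] introduced two operations on this surface which do not change the manifold, the nodal trade and the nodal slide. She used them to pass between the different toric fibrations of $S^2\times S^2$, and conjectured that any two toric fibrations of one manifold are joined by a path of almost toric fibrations [Sym03, Conjecture 6.8]. Li, Min and Ning [LMN22] confirmed this for up to three blow-ups of $\mathbb{C}P^2$ and for a region of symplectic classes on further blow-ups. Schmitz [Sch25] proved it for all closed toric four-manifolds. We give a simpler proof of his theorem.

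In Section 2 we recall trades and slides, and show that a collar of the boundary can be reconstructed from what lies inside it. In Section 3 we shrink Delzant polygons and carry out the induction. Section 4 records a question that remains.

## 1.1 Symington's conjecture

For a Delzant polygon $\Delta$, let $B(\Delta)$ be the surface obtained by a nodal trade at every vertex.

**Theorem A** (Corollary 3.8; first proved in [Sch25])**.** *Suppose that $\Delta$ and $\Delta'$ are the images of two toric moment maps on a closed symplectic four-manifold $(X,\omega)$. Then $B(\Delta)$ and $B(\Delta')$ are related by finitely many nodal slides, and hence connected by a nodal tangle. Consequently $X$ carries a continuous path of almost toric fibrations whose base is $\Delta$ at the start and $\Delta'$ at the end.*

We prove a statement with a weaker hypothesis, which is better suited to induction.

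**Theorem B** (Theorem 3.7)**.** *Let $\Delta,\Delta'$ be Delzant polygons with toric manifolds $X_\Delta,X_{\Delta'}$. If some isometry $H^2(X_\Delta;\mathbb Z)\to H^2(X_{\Delta'};\mathbb Z)$ preserves the first Chern class and the symplectic class, then $B(\Delta)$ and $B(\Delta')$ are related by finitely many nodal slides.*

For the proof, move all edges inwards at unit speed until one of them has length zero. By Riemann–Roch this happens at the same time for both polygons. If they still have interior at that time, they have lost the same homology classes. The smaller polygons then satisfy the hypothesis again, and the two collars that were removed agree up to slides. If no interior is left, the polygons have at most six edges, and two explicit mutations finish the argument.

## 1.2 Earlier work

The proof in [Sch25] follows the shrinking polygon until it disappears. It uses the description of tropical caustics by Mikhalkin and Shkolnikov [MS23] to reach a canonical form, whose innermost part belongs to one of nine families. To see that this form depends only on $X$, it blows down visible spheres, sets up a bijection between canonical forms and reduced vectors, and applies the classification of blow-up forms by Karshon and Kessler [KK17], which relies on pseudoholomorphic curves. Here that whole invariance argument is replaced by Lemma 3.4, and the caustic is not needed beyond its first branch points. We use only textbook facts on toric surfaces and, for the last sentence of Theorem A, the standard lifting of trades and slides to fibrations.

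Several ideas are borrowed.

- Letting the nodes follow the vertices, and leaving one behind at each collapse, is Schmitz's idea [Sch25, Proposition 3.17]. So are the cut-open coordinates in Lemma 2.7 [Sch25, Remark 3.18]. We prove what we need of both.
- The shrinking polygons are the wave fronts of [MS23] and the adjoint polytopes of [DHNP13].
- Induction by contracting exceptional classes of least area appears in Pinsonnault's work [Pin08]. Lemma 3.4 is an elementary toric counterpart of his Lemma 1.2.
- The mutation of quadrilaterals in Lemma 3.6 is Symington's, and mutations of pentagons and hexagons are used in [LMN22].

# 2 Nodal discs & almost toric fibrations

## 2.1 Nodal discs

Write $y_-=\min\{y,0\}$. Lengths are always integral affine lengths, and all nodes have multiplicity one.

**Definition 2.1.** For $p\in\mathbb R$, let $N_p$ be the plane with a **node** at $(p,0)$ and with the following integral affine charts on its complement:

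$$(x,y)\ \text{ off the ray }\{y=0,\ x\le p\},\qquad (x+y_-,\,y)\ \text{ off the ray }\{y=0,\ x\ge p\}.$$

The line $y=0$ is the **eigenline** of the node. Both charts measure the same lengths along it.

A **nodal disc** is a closed disc with finitely many interior nodes, each modelled on $N_0$, and an integral affine structure elsewhere for which the boundary is straight.

**Definition 2.2.** A **nodal slide** moves a node along an embedded segment of its eigenline that avoids the boundary and the other nodes. That is, near this segment it replaces $N_p$ by $N_{p'}$. We write $B\sim B'$ if finitely many slides turn $B$ into a nodal disc isomorphic to $B'$.

Slides performed one after another sweep out a nodal tangle in $B\times[0,1]$, in the terminology of [Sch25].

We write a Delzant polygon with $n$ edges as

$$\Delta=\{\ell_1\ge0,\dots,\ell_n\ge0\},\qquad \ell_i=\langle\lambda_i,\cdot\rangle+\kappa_i .$$

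The indices are cyclic, and each pair $(\lambda_i,\lambda_{i+1})$ is a positive basis of $\mathbb Z^2$. The **bisector** of the vertex $\ell_i=\ell_{i+1}=0$ is the line $\ell_i=\ell_{i+1}$.

**Definition 2.3.** A **nodal trade** at this vertex puts a node on the bisector, close to the vertex. Along the segment from the vertex to the node, it replaces the chart of $\Delta$ by

$$\big(\min\{\ell_i,\ell_{i+1}\},\ \ell_{i+1}-\ell_i\big). \tag{1}$$

This is the model of Definition 2.1 with $x=\ell_i$ and $y=\ell_{i+1}-\ell_i$. Trading all vertices gives a nodal disc $B(\Delta)$, well defined up to slides.

The next lemma is the usual mutation of a polygon.

**Lemma 2.4.** *Put $x=\ell_i$, $y=\ell_{i+1}-\ell_i$ and $\sigma(x,y)=(x+y_-,y)$. Suppose that the bisector $y=0$ leaves $\Delta$ through the interior of an edge with $\ell_j=c-x+ky$. Then $\sigma(\Delta)$ is a Delzant polygon and $B(\Delta)\sim B(\sigma(\Delta))$.*

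*Proof.* The map $\sigma$ is integral affine on each side of the bisector and straightens the vertex $x=y=0$. In terms of $x'=x+y_-$,

$$\ell_j=\min\{c-x'+ky,\ c-x'+(k+1)y\}.$$

So the $j$-th edge acquires a Delzant corner with bisector $y=0$. The chart (1) of this corner is $(\ell_j,\pm y)$, which is a chart of $\Delta$. Once the node has been slid along the bisector to a point near the $j$-th edge, $\sigma$ is therefore an isomorphism onto $B(\sigma(\Delta))$. □

Up to an integral affine map, it does not matter which of the two halves of $\Delta$ is sheared.

## 2.2 Almost toric fibrations

The following standard fact is needed only to pass from bases to fibrations.

**Theorem 2.5** ([Sym03, Section 6]; [Eva23, Section 8.2 and the proofs of Theorems 8.5 and 8.10])**.** *Let $\pi$ be an almost toric fibration of a closed symplectic four-manifold $(X,\omega)$ over a disc. If the base is modified by a nodal slide, a nodal trade or the inverse of a nodal trade, then there is a continuous path of almost toric fibrations of $(X,\omega)$ from $\pi$ to a fibration over the modified base.*

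## 2.3 Collars

**Definition 2.6.** Let $0<\delta<s$. An **$(m,\delta,s)$-collar** in a nodal disc $B$ is a closed annulus $A=\{h\le s\}$, where $h:B\to\mathbb R_{\ge0}$ is continuous and:

- $h^{-1}(0)=\partial B$, and $h^{-1}(t)$ is a circle for $0\le t\le s$;
- near each point of $A$ other than a node, $h$ is one coordinate of an integral affine chart;
- $A$ contains exactly $m$ nodes, and near each of them $h=\delta+y$ in the coordinates of Definition 2.1.

The nodal disc $C=\{h\ge s\}$ is the **core**.

The nodes of a collar thus slide along the circle $h=\delta$.

**Lemma 2.7.** *If $B$ and $B'$ have $(m,\delta,s)$-collars with cores $C\sim C'$, then $B\sim B'$.*

*Proof.* Slides in $C$ are also slides in $B$, so we may assume that there is an isomorphism $\phi:C\to C'$. Choose a direction along $\partial C$, a point $q\in\partial C$, and an integral vector $v$ at $q$ with $dh(v)=1$. Transfer these choices to $C'$ by $\phi$. This is possible because $dh$ is the primitive inward conormal of the core.

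Let $\gamma$ be the straight line leaving $q$ in direction $-v$. Along it $h$ decreases at unit speed. After a small slide $\gamma$ misses the nodes, and so it reaches $\partial B$. Cut $A$ along $\gamma$, and let $x$ be the length along the level circles, measured from $\gamma$ in the chosen direction. Then $(x,h)$ identifies the cut annulus with

$$\{0\le h\le s,\ 0\le x\le L(h)\},$$

where $L(h)$ is the length of the level circle.

Near $x=0$ the pair $(x,h)$ is an integral affine chart, and it remains one along each level circle until a node is met. By Definition 2.1, passing a node in either direction subtracts $(h-\delta)_-$ from the first coordinate. So near the side $x=L(h)$ we have the chart $(x-m(h-\delta)_-,\,h)$. That side is again $\gamma$, so $(x-L(h),h)$ is also a chart there. Hence

$$L(h)-m(h-\delta)_-\quad\text{is an affine function of } h\in[0,s].$$

Now $L(s)$ is the length of $\partial C$, and parallel transport once around $\partial C$ takes $v$ to $v-L'(s)\,\partial_x$. Both quantities are preserved by $\phi$, so the two collars have the same function $L$.

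In both collars, slide the nodes, keeping their order, to $x=jL(\delta)/(m+1)$ for $j=1,\dots,m$. This does not affect the coordinates $(x,h)$, and the two collars now have identical charts in these coordinates. The resulting isomorphism of collars agrees with $\phi$ on $\partial C$. Their derivatives agree at $q$, and hence along $\partial C$ by parallel transport. So the two maps glue to an isomorphism of nodal discs. □

# 3 Delzant polygons

## 3.1 The first collapse

We recall some facts on toric surfaces from [Del88; Ful93]. A Delzant polygon $\Delta$ determines a smooth projective toric surface $X_\Delta$ with a Kähler class $\omega$. Its edges correspond to invariant curves, whose classes $D_i$ generate the lattice $H^2(X_\Delta;\mathbb Z)=\operatorname{Pic}X_\Delta$ of rank $n-2$. We have

$$c_1=\sum D_i,\qquad \omega=\sum\kappa_iD_i,\qquad \lambda_{i-1}+\lambda_{i+1}=-D_i^2\,\lambda_i,\qquad c_1\cdot D_i=D_i^2+2 .$$

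The $i$-th edge has length $\omega\cdot D_i$, and $\Delta$ has perimeter $\omega\cdot c_1$ and area $\omega^2/2$. If $n\ge4$, then $X_\Delta$ is an iterated equivariant blow-up of a Hirzebruch surface [Ful93, Section 2.5], so $\Delta$ has two parallel edges.

**Definition 3.1.** The **type** of $\Delta$ is the triple $(H^2(X_\Delta;\mathbb Z),c_1,\omega)$, up to isometries preserving both classes.

Put

$$h=\min_i\ell_i,\qquad \Delta_t=\{h\ge t\},\qquad \omega_t=\omega-tc_1 .$$

As long as all the numbers $\omega_t\cdot D_i$ are positive, $\Delta_t$ is a Delzant polygon with the same normals as $\Delta$ and with class $\omega_t$. This cannot last forever, since $\Delta_t$ is empty for large $t$.

**Definition 3.2.** The **collapse time** $\delta$ of $\Delta$ is the first $t>0$ for which some $\omega_t\cdot D_i$ vanishes. The $i$-th edge **collapses** if $\omega_\delta\cdot D_i=0$.

A collapsing edge has length $\delta\,c_1\cdot D_i$, so it satisfies $D_i^2\ge-1$. By continuity, $\Delta_\delta$ is a possibly degenerate convex polygon with edge lengths $\omega_\delta\cdot D_i\ge0$ and area $\omega_\delta^2/2$.

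**Lemma 3.3.** *Suppose $\omega_\delta^2>0$. Then the collapsing edges are pairwise non-adjacent, and their classes $E_1,\dots,E_m$ have square $-1$. The polygon $\Delta_\delta$ is Delzant, of type*

$$\big(\{E_1,\dots,E_m\}^\perp,\ c_1+\textstyle\sum E_j,\ \omega_\delta\big).$$

*Proof.* Since $\Delta_\delta$ has interior, its normal turns by less than $\pi$ at each vertex. If $D_i^2\ge0$, the normal turns by at least $\pi$ from $\lambda_{i-1}$ to $\lambda_{i+1}$. If $D_i^2=D_{i+1}^2=-1$, then $\lambda_{i+2}=-\lambda_{i-1}$. This proves the first assertion.

For a collapsing edge we thus have $\lambda_i=\lambda_{i-1}+\lambda_{i+1}$, so $(\lambda_{i-1},\lambda_{i+1})$ is a basis. Hence $\Delta_\delta$ is Delzant, and the complex surface $X_\Delta$ is the blow-up of $X_{\Delta_\delta}$ with exceptional classes $E_j$. Pull-back identifies $H^2(X_{\Delta_\delta};\mathbb Z)$ with $\{E_j\}^\perp$, and the first Chern class with $c_1+\sum E_j$. It sends the Kähler class to $\omega_\delta$, because both have the same pairing with every $D_i$. □

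The next lemma is the key step.

**Lemma 3.4.** *Let $\Delta$ and $\Delta'$ have the same type, and identify their lattices accordingly. Then they have the same collapse time $\delta$. If $\omega_\delta^2>0$, their collapsing edges represent the same set of classes.*

*Proof.* Let $\delta,\delta'$ be the collapse times, and let $E$ be the class of a collapsing edge of $\Delta'$. Then $c_1\cdot E=E^2+2>0$. Regard $E$ as a line bundle on the other surface, $X_\Delta$. By Riemann–Roch,

$$\chi(E)=1+\tfrac12(E^2+c_1\cdot E)=E^2+2>0 .$$

By Serre duality $h^2(E)=h^0(-c_1-E)$, and this vanishes because $\omega\cdot(-c_1-E)<0$. So $E$ has a non-zero section. The sections are spanned by eigenvectors of the torus [Ful93, Section 3.4], and the zero divisor of an eigenvector is invariant. Therefore

$$E=\sum a_iD_i,\qquad a_i\in\mathbb Z_{\ge0},$$

where the $D_i$ are the edges of $\Delta$. It follows that

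$$0\le\omega_\delta\cdot E=(\delta'-\delta)\,c_1\cdot E .$$

So $\delta\le\delta'$, and by symmetry $\delta=\delta'$.

Now $\omega_\delta\cdot E=0$, so only collapsing edges of $\Delta$ occur in the sum. If $\omega_\delta^2>0$, Lemma 3.3 for both polygons gives $1=c_1\cdot E=\sum a_i$. Thus $E$ is the class of a collapsing edge of $\Delta$. The converse follows by symmetry. □

## 3.2 Removing a collar

**Lemma 3.5.** *Suppose that $\omega_\delta^2>0$ and that $m$ edges collapse. For every $s>\delta$ close enough to $\delta$, slides turn $B(\Delta)$ into a nodal disc with an $(m,\delta,s)$-collar and core $B(\Delta_s)$.*

*Proof.* Let $\varepsilon>0$ be smaller than the edge lengths and the collapse time of $\Delta_\delta$, and let $\delta<s<\delta+\varepsilon$. For $0\le t\le\delta+\varepsilon$, the vertices of $\Delta_t$ trace out segments of bisectors. These traces are disjoint, except that two of them merge into one at each collapsing edge. Away from the traces, and in this range of heights, $h$ is locally a single $\ell_i$.

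If a trace does not merge with another, slide its node along it to height $\delta+\varepsilon$. By (1), $h$ becomes an integral affine coordinate along this trace.

Now suppose that the $i$-th edge collapses. Put $x=\ell_{i-1}-\delta$ and $y=\ell_{i+1}-\delta$. Then $\ell_i-\delta=x+y$, and near the three traces involved

$$h-\delta=\min\{x,\ y,\ x+y\}.$$

Two traces arrive at the origin along the negative $x$-axis and the negative $y$-axis. The third leaves along the positive diagonal.

First slide the node on the $x$-axis through the origin to $(\varepsilon,0)$. This is an interior point of the edge of $\Delta_\delta$ with index $i+1$, so different collapsing edges do not interfere. Behind this node, and in particular at the origin, the chart is now $(u,y)$ with $u=x+y_-$. In this chart

$$h-\delta=\min\{u,y\}.$$

The straight line $u=y$ consists of the negative $y$-axis followed by the positive diagonal, so it is the eigenline of the second node. Slide that node along it to $(\varepsilon,\varepsilon)$. Behind it the chart becomes

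$$\big(\min\{u,y\},\ y-u\big).$$

Thus $h$ is an integral affine coordinate along all three traces, including at the origin. Along the positive diagonal we have $u=x$, so up to translation this is the chart (1) for the corresponding vertex of $\Delta_s$. Finally, $h=\delta+y$ near the segment $(0,\varepsilon]\times\{0\}$, as Definition 2.6 requires there and at the first node.

Hence $\{h\le s\}$ is an $(m,\delta,s)$-collar. Its core is $\Delta_s$ with every vertex traded. □

## 3.3 Polygons that collapse completely

**Lemma 3.6.** *If $\Delta$ and $\Delta'$ have the same type and $\omega_\delta^2=0$, then $B(\Delta)\sim B(\Delta')$.*

*Proof.* The type determines the number $n$ of edges and the perimeter. A Delzant triangle is determined by its perimeter up to integral affine maps, so let $n\ge4$. By Lemma 3.4 we may rescale both polygons so that $\delta=1$. We mutate $\Delta$ into a polygon that depends only on its type.

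**The shape of $\Delta$.** There are two parallel edges such that all other edges collapse. If $\Delta_\delta$ is a segment, take the two edges that do not collapse. If it is a point, take any two parallel edges. Make them horizontal, and call the two chains of edges joining them the *ends* of $\Delta$.

Number the edges of one end $1,\dots,r$, and the horizontal edges $0$ and $r+1$. Let $u_j$ be the absolute value of the first coordinate of $\lambda_j$. Then $u_0=u_{r+1}=0$ and $u_1=1$, and for $1\le j\le r$,

$$u_j>0,\qquad u_{j-1}+u_{j+1}=-D_j^2\,u_j\le u_j .$$

So either $u_2=0$, or $u_2=1$ and $u_3=0$. Since a collapsing edge has length $D_j^2+2$, the end is of one of two kinds:

- *straight*: one edge of length $2$, with direction $(k,1)$ for some $k\in\mathbb Z$;
- *bent*: two edges of length $1$, with directions $(k,1)$ and $(k+1,1)$.

In particular $n\le6$, and exactly $n-4$ ends are bent.

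After reflections we may assume that the top and bottom edges have lengths $a\le b$, and that the left end is bent if $n\ge5$. After a shear and a translation, the left end has vertices $(0,2),(0,0)$ if $n=4$, and $(1,2),(0,1),(0,0)$ if $n\ge5$. The right end is determined by its kind and its endpoints. So $(n,a,b)$ determines $\Delta$ up to integral affine maps. Moreover

$$a+b=\omega\cdot c_1-4,\qquad b-a\in n+2\mathbb Z, \tag{2}$$

because the horizontal displacement along a straight end is even and along a bent end is odd.

**Two mutations.** We apply Lemma 2.4 at the top left vertex, shearing the left piece.

- Let $n=4$ and $b-a\ge4$. The bisector runs from $(0,2)$ to $(2,0)$, an interior point of the bottom edge. The shear sends $(0,0)$ to $(-2,2)$. The new left end $(-2,2),(2,0)$ is straight, and $(a,b)$ becomes $(a+2,b-2)$.
- Let $n\ge5$ and $b-a\ge2$. The bisector runs from $(1,2)$ to $(1,0)$, an interior point of the bottom edge. The shear sends $(0,1)$ to $(0,2)$ and $(0,0)$ to $(0,1)$. The new left end $(0,2),(0,1),(1,0)$ is bent, and $(a,b)$ becomes $(a+1,b-1)$.

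Repeating these mutations, we reach $b-a=1$ if $n=5$, and $b-a=0$ if $n=6$. If $n=4$, then $X_\Delta$ is the Hirzebruch surface of degree $(b-a)/2$. We then reach $b-a=0$ if its intersection form is even, and $b-a=2$ if it is odd. The sum $a+b$ never changes, so by (2) the final polygon depends only on the type of $\Delta$. □

## 3.4 Toric actions

**Theorem 3.7.** *If the Delzant polygons $\Delta$ and $\Delta'$ have the same type, then $B(\Delta)\sim B(\Delta')$.*

*Proof.* We use induction on the common number $n$ of edges. By Lemma 3.4 the polygons have the same collapse time $\delta$. If $\omega_\delta^2=0$, which is always the case for $n=3$, apply Lemma 3.6.

Otherwise, by Lemmas 3.3 and 3.4, the same number $m\ge1$ of edges collapses in both, and $\Delta_\delta$ and $\Delta'_\delta$ have the same type. Shrinking a little further subtracts the same multiple of the first Chern class from both Kähler classes. So for $s$ slightly larger than $\delta$, the polygons $\Delta_s$ and $\Delta'_s$ have the same type and $n-m$ edges. By induction $B(\Delta_s)\sim B(\Delta'_s)$. Lemmas 3.5 and 2.7 now give $B(\Delta)\sim B(\Delta')$. □

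**Corollary 3.8.** *Let $\mu:X\to\Delta$ and $\mu':X\to\Delta'$ be toric moment maps on a closed symplectic four-manifold $(X,\omega)$. Then $B(\Delta)\sim B(\Delta')$, and there is a continuous path of almost toric fibrations $\pi_t:X\to B_t$ with $\pi_0=\mu$ and $B_1=\Delta'$.*

*Proof.* By Delzant's theorem [Del88], both $X_\Delta$ and $X_{\Delta'}$ are symplectomorphic to $X$. So both polygons have type $(H^2(X;\mathbb Z),c_1(X,\omega),[\omega])$, and Theorem 3.7 applies. Trade the vertices of $\Delta$, perform the slides, and undo the trades of $\Delta'$. Theorem 2.5 lifts this sequence to the required path. □

*Remark* 3.9. As in [Sch25], the end of the path is specified by its base. By Delzant's theorem, $\pi_1=\mu'\circ\psi$ for a symplectomorphism $\psi$ of $X$.

# 4 An open question

Lemma 2.7 holds for arbitrary nodal discs, but the collars of Lemma 3.5 come from a polygon. Our argument therefore does not settle the following version of [Sch25, Question 5.3].

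*Question* 4.1. Let $B$ be a nodal disc which is the base of an almost toric fibration on a closed toric four-manifold. Is $B\sim B(\Delta)$ for some Delzant polygon $\Delta$?
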